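\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathbf f}
\newcommand{\alc}{{\mathbf a_0}}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\hZ}{\widehat{\mathsf Z}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\sH}{\mathsf H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
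\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Tate}{\mathrm T}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DTM}{DTM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hck}{Hck}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Coherent commutativity of central motives and $\zeta(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
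Cass, van den Hove and Scholbach constructed a motivic version of Gaitsgory's central functor, which is monoidal and central on homotopy categories.
We lift it to a monoidal functor into the $\infty$-categorical Drinfeld center, for all equivariant motives.
For reduced motives with integral coefficients, this lift is $E_2$-monoidal.
For rational Tate motives and a group which is not a torus, it is $E_2$-monoidal if and only if the base has positive characteristic.
The obstruction in characteristic zero is an explicit series in the odd zeta values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group. By a theorem of Bernstein, its spherical Hecke algebra is the center of its Iwahori--Hecke algebra. Gaitsgory \cite{Gai} realized this identification by nearby cycles, in a family which degenerates the affine Grassmannian $\Gr$ to the affine flag variety.

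Cass, van den Hove and Scholbach \cite{CHS} carried out this construction for integral motivic sheaves, and for the partial affine flag variety $\Fl_\ff$ of any facet $\ff$. By \cite[Theorem 1.4]{CHS}, their functor $\sZ_\ff$ defines a monoidal functor
\[
\Ho(\DTM(L^+G\backslash\Gr))\to\cZ\bigl(\Ho(\DTM(L^+G_\ff\backslash\Fl_\ff))\bigr)
\]
into the Drinfeld center of the homotopy category of stratified Tate motives. The $\infty$-categorical version is left open there. They also show that $\sZ_\ff$ respects the commutativity constraints on pairs of mixed Tate motives whose exterior product is mixed Tate \cite[Theorem 4.49]{CHS}. For perverse sheaves this is due to Gaitsgory \cite[Appendix]{Bez}; see also \cite{AR}.

The center of a monoidal $\infty$-category is $E_2$-monoidal. So the strongest form these results could take is that $\sZ_\ff$ is an $E_2$-monoidal functor into the $\infty$-categorical center. We prove this for some coefficients, and disprove it for others, including integral motives over $\Spec\Z$.

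\subsection{The central functor}

As in \cite{CHS}, the base $S$ is connected and smooth of finite type over a Dedekind ring or a field. All facets lie in the closure of an alcove $\alc$, and $\ff_0$ is the facet with $\Fl_{\ff_0}=\Gr$. We fix a commutative algebra $E\in\DM(S)$ of coefficients and put
\[
D(X)=\Mod_E\DM(X),\qquad \Sph=D(L^+G\backslash\Gr),\qquad \sH_\ff=D(L^+G_\ff\backslash\Fl_\ff).
\]
This covers integral and rational motives, as well as the reduced motives of \cite{ES}. In these three cases, a superscript $\Tate$ denotes the subcategory of stratified Tate motives.

\begin{theorem}\label{thm:monoidal}
For all $S$, $E$ and $\ff$, the functor $\sZ_\ff$ lifts to a monoidal functor of $\infty$-categories
\[
\hZ_\ff\colon\Sph\to\cZ(\sH_\ff).
\]
The same holds for the subcategories of (anti-effective) stratified Tate motives, where the lift induces the monoidal and central structures of \cite{CHS} on homotopy categories. For $E=\Z$, the functor $\Sph\to\mathrm{Nilp}_\Q\,\sH_\ff$ of \cite{CHS}, which records the monodromy, is monoidal as well.
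\end{theorem}

For \'etale sheaves in mixed characteristic, a lift to the center was obtained in \cite[Theorem 4.12]{ALWY}. As there, we extend sheaves over the whole base and then restrict to the special fiber. The geometric input is a K\"unneth formula for any number of points (Proposition \ref{prop:kunneth}), which we prove by the hyperbolic localization method of \cite{CHS}. For another monoidal functor built from motivic nearby cycles, see \cite{BC}.

\subsection{Split coefficients}

Call $E$ \emph{split} if $\Hom_{D(S)}(E,E(n)[m])=0$ for all $m$ and all $n\neq0$.

\begin{theorem}\label{thm:E2}
Suppose that $E$ is an algebra over the pullback of a split algebra along some morphism of bases $S\to S_0$. Then convolution on $\Sph$ extends to a symmetric monoidal structure for which $\hZ_\ff$ is $E_2$-monoidal, for every $\ff$. This applies to
\begin{enumerate}
\item reduced motives with integral coefficients, over any $S$;
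\item motives with rational coefficients, if $S$ has positive characteristic.
\end{enumerate}
In these two cases the same holds for the subcategories of Tate motives.
\end{theorem}

For constructible sheaves over $\CC$, Nocera \cite{Noc} constructed an $E_3$-structure on the spherical category by topological methods. Motivic sheaves cannot be restricted to discs or paths. We replace these by algebras of unipotent functions on configuration spaces. For split coefficients, the required maps between these algebras form contractible spaces, and this supplies all coherences.

\subsection{The defect of commutativity}

Write $\sigma_{A,M}\colon\sZ_\ff(A)\star M\cong M\star\sZ_\ff(A)$ for the centrality isomorphism. For $\ff=\ff_0$ it is a commutativity constraint $c_{A,B}\colon A\star B\cong B\star A$. The construction of $c$ also produces a secondary class
\[
\theta_{A,B}\colon A\star B\to (B\star A)(-1)[-1].
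\]
Let $N_A\colon\sZ_\ff(A)\to\sZ_\ff(A)(-1)$ be the logarithm of monodromy. For a morphism $\psi$ from $\sZ_\ff(A)\star\sZ_\ff(B)$ to a shifted twist of $\sZ_\ff(B)\star\sZ_\ff(A)$, put $\ad(N_A)\psi=\psi\circ(N_A\star1)-(1\star N_A)\circ\psi$.

\begin{theorem}\label{thm:defect}
Let $E=\Q$. There are classes $\zeta_m\in\Hom_{\DM(\Spec\Z)}(\Q,\Q(m)[1])$, for $m\geq2$, with Hodge realization $\pm\zeta(m)\in\CC/(2\pi i)^m\Q$, such that
\[
\sigma_{A,\sZ_\ff(B)}-\sZ_\ff(c_{A,B})=\sum_{n\geq1}\zeta_{2n+1}\cdot\ad(N_A)^{2n}\,\sZ_\ff(\theta_{A,B})
\]
for every locally compact mixed Tate motive $A\in\Sph$ and every $B\in\Sph$ with bounded support.
\end{theorem}

Theorem \ref{thm:formula} gives the formula for arbitrary $E$ and arbitrary bounded $A$. If $A\star B$ is mixed Tate, then $\theta_{A,B}=0$ for degree reasons, and we recover \cite[Theorem 4.49]{CHS}.

\subsection{Characteristic zero}

The term with $\zeta(3)$ does not vanish in general, and it cannot be removed by changing the commutativity constraint.

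\begin{theorem}\label{thm:no}
Suppose that $G$ is not a torus, that the function field of $S$ has characteristic zero, and that $E=\Z$ or $\Q$. Let $\ff$ be any facet. Then no braiding on $\Ho(\Sph^\Tate)$ makes
\[
\hZ_\ff\colon\Ho(\Sph^\Tate)\to\Ho(\cZ(\sH_\ff^\Tate))
\]
a braided functor. For $\ff=\alc$ this remains true for the functor to $\cZ(\Ho(\sH_\ff^\Tate))$.
\end{theorem}

\begin{corollary}
Let $E=\Q$, let $G$ be different from a torus, and let $\ff$ be any facet. Then the monoidal functor $\hZ_\ff\colon\Sph^\Tate\to\cZ(\sH^\Tate_\ff)$ can be refined to an $E_2$-monoidal functor if and only if $S$ has positive characteristic.
\end{corollary}

We do not decide the case of unreduced integral motives in positive characteristic. Nor does Theorem \ref{thm:no} exclude a central structure on $\sZ_\ff$ different from the one given by nearby cycles.

\section{Preliminaries}

\subsection{Motives}

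We write $\one$ for the unit of $D(X)$, and $\RG(X,-)$ for the $*$-pushforward to $S$. A motive on $X$ is \emph{Tate} if it lies in the localizing subcategory generated by the $\one(n)$. We extend $D$ to all affine $S$-schemes by continuity, and to Nisnevich stacks by descent along $*$-pullbacks. For quotients by pro-smooth groups this gives the equivariant categories of \cite[\S3]{CHS}. As in loc.\ cit., we assume the Beilinson--Soul\'e vanishing for $S$ whenever we speak of mixed Tate motives over $S$.

Let $j$ be a quasi-compact open immersion. The functor $j_*$ commutes with colimits and with pro-smooth base change. In particular, it can be computed after forgetting equivariance. We use the same letter for base changes of $j$, and call $K$ \emph{$j$-local} if $K\to j_*j^*K$ is an isomorphism. In this case
\begin{equation}\label{eq:local}
\Map(K',K)=\Map(j^*K',j^*K)\quad\text{for all }K',
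\end{equation}
and likewise for modules over an algebra.

\subsection{Configuration spaces}

Let $\Gamma$ be a finite simple graph, possibly with one marked vertex $0$. Let $C_\Gamma$ be the $S$-scheme of tuples $(x_v)$ of points of $\A^1$, indexed by the vertices, such that $x_0=0$ and $x_v\ne x_w$ for every edge $vw$. The complete graph and the edgeless graph on the same vertices give open immersions $C^\circ_\Gamma\subset C_\Gamma\subset\overline C_\Gamma$.

\begin{lemma}\label{lem:arr}
Let $j\colon C_\Gamma\to\overline C_\Gamma$ be the inclusion.
\begin{enumerate}
\item The cofiber of $\one\to j_*\one$ is a finite extension of motives $\one_F(-n)[-n]$, where $F$ is a partial diagonal and $n>0$.
\item Let $U$ be a Tate motive on $C_\Gamma$, let $S'$ be an $S$-scheme, and let $M\in D(S')$. Then $j_*U\boxtimes M$ is $j$-local.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) we may take $U=\one$. For an edge $e$, the complement of $C_\Gamma$ in $C_{\Gamma-e}$ is the smooth divisor $C_{\Gamma/e}$. Relative purity over $S'$ gives a cofiber sequence
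\[
j_{\Gamma-e,*}(\one\boxtimes M)\to j_{\Gamma,*}(\one\boxtimes M)\to j_{\Gamma/e,*}(\one\boxtimes M)(-1)[-1],
\]
compatibly with exterior products. Both claims follow by induction on the number of edges.
\end{proof}

Consider in particular $j\colon\Gm\to\A^1$ and the origin $i$. The algebra $\Lambda=i^*j_*\one=\RG(\Gm,\one)$ has an augmentation $\aug\colon\Lambda\to\one$, given by $1\in\Gm$, and a residue map $\res\colon\Lambda\to\one(-1)[-1]$. Put
\[
\cU=\one_{\Gm}\otimes_\Lambda\one,\qquad\cR=j_*\cU.
\]
These are commutative algebras with $i^*\cR=\RG(\Gm,\cU)=\one$. The unipotent nearby cycles of \cite[\S3]{CHS} are $\Upsilon(M)=i^*j_*M\otimes_\Lambda\one=i^*j_*(M\otimes\cU)$, and their K\"unneth maps come from the product of $\cU$. By definition $\sZ_\ff(A)=\Upsilon(A\boxtimes\one_{\Gm})$, computed on the Beilinson--Drinfeld Grassmannian $\Gr_{\mathcal G_\ff}\to\A^1$ of the Bruhat--Tits group scheme $\mathcal G_\ff$.

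\subsection{Convolution}\label{sec:conv}

Let $L^+_\Gamma\subset L_\Gamma$ be the loop groups over $C_\Gamma$ for the divisor $\sum_vx_v$. We form them with $\mathcal G_\ff$ if $\Gamma$ has a marked vertex, and with the constant group otherwise. The quotient $\Gr_\Gamma$ is ind-projective \cite[Proposition 4.10]{CHS}. The torsor $L_\Gamma\to\Gr_\Gamma$ is trivial at all field-valued points, and $L^+_\Gamma$ is an extension of a smooth group by a split pro-unipotent one. So this torsor is Nisnevich locally trivial, and
\[
\Hck_\Gamma:=L^+_\Gamma\backslash\Gr_\Gamma=BL^+_\Gamma\times_{BL_\Gamma}BL^+_\Gamma .
\]
A superscript $\bd$ denotes motives with bounded support.

Consider triples $(C,R,X\to Y)$, where $C$ is an $S$-scheme of finite type, $R$ is a commutative algebra in $D(C)$, and $X\to Y$ is a base change to $C$ of a finite product of maps $BL_\Gamma^+\to BL_\Gamma$. A morphism consists of a map $\phi\colon C'\to C$, an algebra map $\phi^*R\to R'$, and an identification of $X'\to Y'$ with the base change of $X\to Y$.

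\begin{lemma}\label{lem:conv}
The assignment $(C,R,X\to Y)\mapsto(\Mod_RD^\bd(X\times_YX),\star_R)$ is a contravariant lax symmetric monoidal functor to monoidal $\infty$-categories.
\end{lemma}

\begin{proof}
The \v Cech nerve of $X\to Y$ is an algebra in correspondences of stacks, functorially in cartesian squares and compatibly with products \cite[Ch.~9, \S4]{GR}. A closed immersion, viewed as a forward correspondence, is a monomorphism. So all structure maps restrict uniquely to the bounded closed substacks. These therefore form an algebra in the Ind-completion of the category of correspondences with proper forward maps. On this category $D$ is lax symmetric monoidal, by descent from schemes \cite[\S A.5]{Mann}. Taking the union over the bounded substacks proves the claim for $R=\one$. Lax monoidality makes the resulting monoidal categories $D(C)$-linear, functorially in $C$, so we can pass to $R$-modules.
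\end{proof}

The category $\sH_\ff^\bd$ is a filtered union of presentable subcategories, whose colimit in $\mathrm{Pr}^{\mathrm L}$ is $\sH_\ff$. The colimit functor $\mathrm{Ind}(\mathrm{Pr}^{\mathrm L})\to\mathrm{Pr}^{\mathrm L}$ is symmetric monoidal. Hence any algebraic structure on $\Sph^\bd$ and $\sH_\ff^\bd$ whose operations preserve bounds and colimits extends to $\Sph$ and $\sH_\ff$. All our operations are composites of $\star$ and $\sZ_\ff$, so it suffices to construct them on bounded objects.

Finally we recall the universal property of the center $\cZ(\sH)$, the category of $\sH$-bimodule endofunctors of a presentably monoidal category $\sH$ \cite[\S5.3.1]{HA}.
\begin{enumerate}
\item[(Z1)] Monoidal functors $\mathsf A\to\cZ(\sH)$ correspond to monoidal functors $F\colon\mathsf A\otimes\sH\to\sH$ with a monoidal identification $F(\one,-)\cong\mathrm{id}$.
\item[(Z2)] Suppose that $\mathsf A$ is an algebra in $\Alg(\mathrm{Pr}^{\mathrm L})$, and that $F$ is the action map of an $\mathsf A$-module structure on $\sH\in\Alg(\mathrm{Pr}^{\mathrm L})$. Then the corresponding functor is $E_2$-monoidal.
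\end{enumerate}

\section{The central functor}

\subsection{A K\"unneth formula}

Fix $\Gamma$, and write $j\colon C^\circ\to C$ for $C^\circ_\Gamma\subset\overline C_\Gamma$. Let $v$ be a vertex. The modifications which are isomorphisms away from $x_v$ form a closed substack of the Hecke stack over $C$. It maps to the Hecke stack of the single point $x_v$, by restriction to the disc around $x_v$. We transport motives along this correspondence.

Let $R$ be a commutative algebra on $C$. We define $R$-modules $A^v_R$ as follows.
\begin{itemize}
\item If $\Gamma$ has no marked vertex and $A\in\Sph^\bd$, we transport $A\boxtimes\one_{\A^1}$ and tensor with $R$.
\item If $v=0$ is marked and $A\in\sH_\ff^\bd$, we transport $A$ and tensor with $R$.
\item If $\Gamma$ has a marked vertex, $v\neq0$ and $A\in\Sph^\bd$, we transport $j_*(A\boxtimes\one_{\Gm})$ and extend scalars along a given algebra map $x_v^*j_*\one_{\Gm}\to R$.
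\end{itemize}
If $R$ is $j$-local, there is a unique algebra map as in the last case, by \eqref{eq:local}. A \emph{word} over $R$ is a convolution product
\[
K=(A_1)^{v_1}_R\star_R\dots\star_R(A_r)_R^{v_r},\qquad r\ge0,
\]
in which vertices may be repeated. Over $C^\circ$ the Hecke stack factorizes. There $K$ is the exterior product of $j^*R$ with one motive for each vertex $v$, namely the convolution of the $A_k$ with $v_k=v$.

\begin{proposition}\label{prop:kunneth}
Let $U$ be a commutative algebra in Tate motives on $C^\circ$. Then every word over $R=j_*U$ is $j$-local.
\end{proposition}

\begin{proof}
Let $X$ be the product over $C$ of the one-point Grassmannians at $x_{v_1},\dots,x_{v_r}$. Let $L$ be the exterior product over $R$ of the $(A_k)_R^{v_k}$, a motive on $X$. The motive underlying $K$ is a proper pushforward of the corresponding twisted product. The twisted product and $L$ become isomorphic after pullback along surjective pro-smooth maps. So it suffices to show that $L$ is $j$-local.

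A regular cocharacter of $G^r$ defines a $\Gm$-action on $X$; let $h$ be its hyperbolic localization functor. It is a composite of a $*$-pullback and a $!$-pushforward, so it commutes with base change in $C$, with exterior products, and with extension of scalars. On equivariant motives it also preserves $j$-locality, by Braden's theorem \cite[Proposition 2.5]{CHS2}, which applies by \cite[Lemma 4.22]{CHS}.

The reduced fixed locus of $\Gr_{\mathcal G_\ff}$ over $\Gm$ is a disjoint union of sections indexed by the cocharacters $\nu$. These extend to sections $s_\nu$ over $\A^1$ \cite[Lemma 4.30]{CHS}. Let $A_\nu\in D(S)$ be the components of the hyperbolic localization of $A$ on $\Gr$. Then Lemma \ref{lem:arr}(2) gives
\[
h\,j_*(A\boxtimes\one_{\Gm})=\bigoplus_\nu s_{\nu*}(A_\nu\boxtimes j_*\one_{\Gm}).
\]
So $h(A_R^v)$ is a finite sum of objects $s_*(M\boxtimes R)$, with $s$ a section and $M\in D(S)$. The same is clear for the two other kinds of $A_R^v$, which are constant families. Therefore $h(L)$ is again such a sum, and it is $j$-local by Lemma \ref{lem:arr}(2).

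Let $Q$ be the cofiber of $L\to j_*j^*L$. Then $h(Q)$ is $j$-local and vanishes over $C^\circ$, so $h(Q)=0$. Stratify $C$ according to which coordinates vanish. Over each stratum, $X$ is a partial affine flag variety of $G^r$, and $Q$ is bounded and Iwahori-equivariant. Such a motive is zero if its hyperbolic localizations vanish for all regular cocharacters \cite[Lemma 4.35]{CHS}. Hence $Q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:monoidal}}

Take the vertices $\{x,0\}$, so that $C=\A^1$. The words over $\cR$ span a full monoidal subcategory $\cW$ of $\cR$-modules. By Proposition \ref{prop:kunneth} and \eqref{eq:local}, the monoidal functor $j^*$ is fully faithful on $\cW$. By Lemma \ref{lem:conv}, the functor $(A,M)\mapsto A\boxtimes M\boxtimes\cU$ is monoidal, and it takes values in $j^*\cW$. So it lifts uniquely to $\cW$. Since $i^*\cR=\one$, we get a monoidal functor
\begin{equation}\label{eq:F}
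F\colon\Sph^\bd\times\sH^\bd_\ff\to\cW\xrightarrow{i^*}\sH^\bd_\ff,\qquad F(A,M)=\Upsilon(A\boxtimes M\boxtimes\one_{\Gm}).
\end{equation}
Let $\delta$ denote the unit for convolution. The monoidal functor $F(\delta,-)$ has the identity as underlying functor, so it is an equivalence. After composing with its inverse in the second variable, (Z1) gives $\hZ_\ff$.

The monoidal structure of $F$ consists of the K\"unneth maps of $\Upsilon$. The induced centrality isomorphism is the fiber at $0$ of the unique isomorphism
\begin{equation}\label{eq:sigma}
A^x_\cR\star_\cR M_\cR^0\cong M^0_\cR\star_\cR A^x_\cR
\end{equation}
which extends the factorization isomorphism over $\Gm$. These are the structures of \cite[Theorems 4.38 and 4.41]{CHS}. As $F(A,M)\cong\sZ_\ff(A)\star M$, the functor $F$ preserves (anti-effective) Tate motives by \cite[Theorem 1.4 and Proposition 4.17]{CHS}. So (Z1) applies to these subcategories too.

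Finally, repeat the construction with $j_*\one$ in place of $\cR$. It shows that $A\mapsto i^*j_*(A\boxtimes\one)$ is a monoidal functor to $\Mod_\Lambda(\sH_\ff)=\DTM(\Gm)\otimes_{\DTM(S)}\sH_\ff$. The functor with monodromy is obtained from this one by applying the symmetric monoidal functor $\DTM(\Gm)\to\mathrm{Nilp}_\Q\DTM(S)$ of \cite[Definition 2.24]{CHS}. \qed

\begin{remark}\label{rem:matrix}
We can treat two facets $\ff$ and $\alc$ together, by replacing $BL^+_\Gamma$ with the disjoint union of the two corresponding classifying stacks. The convolution category at $0$ is then the matrix category
\[
\mathbb H=\bigoplus_{\ff',\ff''\in\{\ff,\alc\}}D(L^+G_{\ff'}\backslash\Fl_{\ff''}).
\]
The proof of Proposition \ref{prop:kunneth} allows a different facet in each factor of $X$. We obtain a monoidal functor $\Sph\to\cZ(\mathbb H)$ whose restrictions to the two diagonal entries are $\hZ_\ff$ and $\hZ_\alc$. For $E=\Q$ the same holds for Tate motives, since these are stable under all the convolutions involved \cite[Theorem 3.17]{RS}.
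\end{remark}

\section{Coherent commutativity}

\subsection{Algebras of unipotent functions}

In this subsection $E$ is split. The category $\mathcal T$ of Tate motives on $S$ is then the product of the localizing subcategories $\mathcal T_n$ generated by $\one(-n)$. Call a commutative algebra on a scheme \emph{connected} if the cofiber of its unit lies in the localizing subcategory generated by the $\one(-n)$ with $n>0$. The projection $\prod_{n\ge0}\mathcal T_n\to\mathcal T_0$ is a symmetric monoidal left adjoint of the inclusion. Hence a connected algebra on $S$ has a contractible space of augmentations.

By Lemma \ref{lem:arr}(1), $\Lambda_\Gamma=\RG(C^\circ_\Gamma,\one)$ is connected. Using its augmentation, put
\[
U_\Gamma=\one_{C^\circ_\Gamma}\otimes_{\Lambda_\Gamma}\one,\qquad R_\Gamma=j_*U_\Gamma=j_*\one\otimes_{\Lambda_\Gamma}\one\in D(C_\Gamma).
\]
Then $\RG(C^\circ_\Gamma,U_\Gamma)=\one$. Comparing compact generators, we see that $U_\Gamma\otimes-$ is a symmetric monoidal equivalence from $\mathcal T$ to $U_\Gamma$-modules in Tate motives on $C^\circ_\Gamma$.

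\begin{lemma}\label{lem:contr}
Let $\phi\colon C_{\Gamma'}\to C_\Gamma$ be induced by a graph homomorphism $\Gamma\to\Gamma'$ which sends the marked vertex, if there is one, to the marked vertex. Then the space of commutative algebra maps $\phi^*R_\Gamma\to R_{\Gamma'}$ is contractible.
\end{lemma}

\begin{proof}
Let $Q$ be the restriction of $\phi^*R_\Gamma$ to $C^\circ_{\Gamma'}$. By \eqref{eq:local}, we must consider the space of $U_{\Gamma'}$-algebra maps $U_{\Gamma'}\otimes Q\to U_{\Gamma'}$. Every partial diagonal either contains $\phi(C^\circ_{\Gamma'})$ or is disjoint from it. So the pullback of $j_*\one$ to $C^\circ_{\Gamma'}$ is connected, by Lemma \ref{lem:arr}(1). Since $\Lambda_\Gamma$ is connected, so is $Q$. Under the equivalence above, our space is thus the space of augmentations of a connected algebra on $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E2}}

Let $\mathbf{Gph}$ be the category of finite simple graphs with a set of marked vertices. Its morphisms are the graph homomorphisms which are surjective on vertices and restrict to bijections of the marked sets. It is symmetric monoidal under the join $\Gamma_1*\Gamma_2$, obtained from the disjoint union by adding all edges between $\Gamma_1$ and $\Gamma_2$. If $\Gamma$ has more than one marked vertex, we put $C_\Gamma=\emptyset$.

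The loop groups depend only on the formal completion along the divisor and on its punctured version. So they are compatible with base change along the morphisms of $\mathbf{Gph}$. By factorization, they are also compatible with the open immersions $C_{\Gamma_1*\Gamma_2}\subset C_{\Gamma_1}\times C_{\Gamma_2}$.

Suppose first that $E$ is split. The tensor product is the coproduct of commutative algebras. So Lemma \ref{lem:contr} shows that every morphism $\Gamma_1*\dots*\Gamma_r\to\Gamma'$ has a contractible space of lifts to an algebra map from the pullback of $\boxtimes_kR_{\Gamma_k}$ to $R_{\Gamma'}$. Hence the $R_\Gamma$ form a coherent system, in a unique way. For general $E$ we pull this system back from $S_0$ and extend coefficients. The algebras remain $j$-local, by Lemma \ref{lem:arr}(2). Lemma \ref{lem:conv} now gives a lax symmetric monoidal functor
\[
\mathbf{Gph}\to\Alg(\mathrm{Cat}_\infty),\qquad\Gamma\mapsto\Mod_{R_\Gamma}D^\bd(\Hck_\Gamma).
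\]

Let $\cW_\Gamma$ be the full monoidal subcategory spanned by the restrictions of words to $C_\Gamma$. A morphism $\phi\colon\Gamma\to\Gamma'$ sends $A^v$ to $A^{\phi(v)}$, unless $v$ is unmarked and $\phi(v)$ is marked. In that case the induced map $\Lambda\to R_{\Gamma'}$ factors through $\aug$, by the uniqueness of augmentations, so $A^v$ is sent to $\sZ_\ff(A)^0$. Exterior products send pairs of words to their concatenation. Thus $\Gamma\mapsto\cW_\Gamma$ is a lax symmetric monoidal subfunctor. By Proposition \ref{prop:kunneth}, restriction to $C^\circ_\Gamma$ is fully faithful on $\cW_\Gamma$. So this subfunctor inverts all morphisms which are bijective on vertices.

Forgetting the edges is a symmetric monoidal functor from $\mathbf{Gph}$ to a category $\mathbf{Fin}$ of marked finite sets and surjections. It has a fully faithful left adjoint, given by edgeless graphs. Hence it is the localization at the morphisms which are bijective on vertices. By \cite[Proposition A.5]{NS}, $\cW$ descends to a lax symmetric monoidal functor on $(\mathbf{Fin},\sqcup)$.

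In $\mathbf{Fin}$, the unmarked point $\{x\}$ is a nonunital commutative algebra, and the marked point $\{0\}$ is a module over it. We have $\cW_{\{0\}}=\sH^\bd_\ff$, and $\cW_{\{x\}}=\Sph^\bd$ by homotopy invariance. So $\Sph^\bd$ is a nonunital commutative algebra in $\Alg(\mathrm{Cat}_\infty)$, and it acts on $\sH_\ff^\bd$. The functor underlying its multiplication is $\star$, and the action map is \eqref{eq:F}.

There is a unique morphism from the unit of $\Alg(\mathrm{Cat}_\infty)$ to $\Sph^\bd$, namely $\delta$. By uniqueness $\delta\cdot\delta\simeq\delta$. So multiplication by $\delta$, on $\Sph^\bd$ or on $\sH^\bd_\ff$, is an idempotent monoidal functor. It is also an equivalence, and therefore homotopic to the identity. Thus the algebra and the module are quasi-unital, and they have unique unital refinements \cite[\S\S5.4.3--5.4.4]{HA}.

A commutative algebra in $\Alg(\mathrm{Cat}_\infty)$ is a symmetric monoidal refinement of the given monoidal structure, by Dunn additivity. Passing to presentable categories as in \S\ref{sec:conv} and applying (Z2), we see that $\hZ_\ff$ is $E_2$-monoidal. The algebra and module structures restrict to Tate motives.

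It remains to treat the two examples. The reduction functor $\DTM(S)\to\DTM_{\mathrm r}(S)$ is symmetric monoidal, and it sends the compact dualizable generators $\Z(n)$ to compact generators. So it is extension of scalars along $\Z\to E$, where $E$ is the image of the unit under its right adjoint \cite[Proposition 5.29]{MNN}. This $E$ is split, because $\DTM_{\mathrm r}(S)$ is the derived category of graded abelian groups. In the second example, $\Q$ is split over $S_0=\Spec\mathbf F_p$, because the higher $K$-groups of $\mathbf F_p$ are finite \cite{Qui}. \qed

\section{The defect of commutativity}

In this section $E$ is arbitrary, $\sZ=\sZ_\ff$, and $A,B\in\Sph^\bd$.

\subsection{Residue and monodromy}

Consider the vertices $\{x,0\}$ and the constant group, and let $A^x$, $B^0$ be the constant families. By Proposition \ref{prop:kunneth} for $\ff_0$, the factorization isomorphism over $\Gm$ extends uniquely to a map
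\begin{equation}\label{eq:gsph}
A^x\star B^0\to(B^0\star A^x)\otimes j_*\one .
\end{equation}
Its fiber at $0$ is a map $\tilde c_{A,B}\colon A\star B\to(B\star A)\otimes\Lambda$, and $c_{A,B}=\aug\circ\,\tilde c_{A,B}$. We define
\[
\theta_{A,B}=\res\circ\,\tilde c_{A,B}.
\]
By the uniqueness of \eqref{eq:gsph}, the $\Lambda$-linear extensions of these maps satisfy
\begin{equation}\label{eq:hex}
\tilde c_{A\star A',B}=(\tilde c_{A,B}\star1)\circ(1\star\tilde c_{A',B}).
\end{equation}

Next, put $\cR_2=j_*(\cU\otimes\cU)$, and consider the Hopf algebra $\cO=i^*\cR_2=\one\otimes_\Lambda\one$. The two factors of $\cU\otimes\cU$ give two $\cO$-linear isomorphisms
\[
\tau_1,\tau_2\colon\sZ(A)\otimes\cO\to i^*j_*(A\boxtimes(\cU\otimes\cU)),
\]
both natural and monoidal in $A$. The \emph{monodromy} is the automorphism $T_A=\tau_2^{-1}\tau_1$. It is the descent datum of $\sZ(A)$ along $\Lambda\to\one$, hence a coaction of $\cO$.

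\subsection{The formula}

Consider the vertices $\{x,y,0\}$, so that $C=\A^2$, and let $\Delta$ be the diagonal. Put $P=\cR\boxtimes\cR$ and $P'=j_*j^*P$. There is a cofiber sequence
\begin{equation}\label{eq:res}
P\to P'\xrightarrow{\res}\Delta_*\cR_2(-1)[-1].
\end{equation}
Indeed, all three terms are $*$-extended from $\Gm^2$, by Lemma \ref{lem:arr}(2). On $\Gm^2$ we pull back $\one\to j_*\one\to i_*\one(-1)[-1]$ along $x-y$ and tensor with $\cU\boxtimes\cU$. The fiber of \eqref{eq:res} at the origin is a sequence
\[
\one\to\Omega\xrightarrow{\res}\cO(-1)[-1].
\]

We define two retractions $\varepsilon_0,\varepsilon_1\colon\Omega\to\one$. On the punctured line $y=0$, the algebra $P'$ restricts to $\cU$. By adjunction we get a map $P'|_{y=0}\to\cR$, whose fiber at the origin is $\varepsilon_0$. On the punctured diagonal, $P'$ restricts to $\cU\otimes\cU\otimes\Lambda$. The product of $\cU$ and $\aug$ give a map $\Delta^*P'\to\cR$, whose fiber at the origin is $\varepsilon_1$. There is then a unique morphism
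\[
\zeta\colon\cO(-1)[-1]\to\one\qquad\text{with}\qquad\varepsilon_0-\varepsilon_1=\zeta\circ\res .
\]
By Lemma \ref{lem:arr}(2), it is obtained by base change from $S=\Spec\Z$ and $E=\Z$.

\begin{theorem}\label{thm:formula}
The difference $\sigma_{A,\sZ(B)}-\sZ(c_{A,B})$ is the composite
\[
\sZ(A)\star\sZ(B)\xrightarrow{(1\star T_A)^{-1}\circ\,\sZ(\theta_{A,B})\,\circ(T_A\star1)}\sZ(B)\star\sZ(A)\otimes\cO(-1)[-1]\xrightarrow{\ \zeta\ }\sZ(B)\star\sZ(A),
\]
where the first arrow is restricted along the unit of $\cO$.
\end{theorem}

\begin{proof}
Put $K=A^x_P\star_PB^y_P$ and $K'=B^y_P\star_PA^x_P$. By Proposition \ref{prop:kunneth}, the factorization isomorphism over $C^\circ$ extends uniquely to a $P$-linear map
\[
\gamma\colon K\to K'\otimes_PP'.
\]
Let $\gamma_0\colon\sZ(A)\star\sZ(B)\to\sZ(B)\star\sZ(A)\otimes\Omega$ be its fiber at the origin. We compute the composites of $\gamma_0$ with $\varepsilon_0$, $\varepsilon_1$ and $\res$.

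On the open set where $x\ne0$ and $x\ne y$, we have $P'=P$. By uniqueness, $\gamma$ is there the factorization isomorphism for the partition $\{x\}\sqcup\{y,0\}$. Restricting $\gamma$ to $y=0$ and extending scalars to $\cR$ therefore gives \eqref{eq:sigma} for $M=\sZ(B)$. So $\varepsilon_0\gamma_0=\sigma_{A,\sZ(B)}$.

Over $\Gm^2$ the group is constant near $x$ and $y$. By translation invariance and uniqueness, $\gamma$ is there the pullback of \eqref{eq:gsph} along $x-y$, tensored with $\cU\boxtimes\cU$. So on the punctured diagonal it is $\tilde c_{A,B}\boxtimes\mathrm{id}_{\cU\otimes\cU}$. Restrict $\gamma$ to the diagonal and extend scalars to $\cR$. The result is a map of words over $\cR$ which equals $c_{A,B}\boxtimes\mathrm{id}_\cU$ over $\Gm$. By Proposition \ref{prop:kunneth} it is $j_*(c_{A,B}\boxtimes\mathrm{id}_\cU)$. So $\varepsilon_1\gamma_0=\sZ(c_{A,B})$.

In the same way, $\res\circ\gamma$ corresponds to a map of words over $\cR_2$,
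\[
\Delta^*K\otimes_{\cR\otimes\cR}\cR_2\to\Delta^*K'\otimes_{\cR\otimes\cR}\cR_2(-1)[-1],
\]
and this map is $j_*(\theta_{A,B}\boxtimes\mathrm{id}_{\cU\otimes\cU})$. At the origin it becomes $\sZ(\theta_{A,B})$ if we use $\tau_2$ for both $A$ and $B$. The identifications coming from $K$ and $K'$ use $\tau_1$ for $A$ and $\tau_2$ for $B$. So $\res\circ\gamma_0$ is the first arrow in the statement. Now apply $\varepsilon_0-\varepsilon_1=\zeta\circ\res$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:defect}}

Let $E=\Q$. Then $\Lambda=\mathrm{Sym}(\Q(-1)[-1])$ by \cite[Lemma 2.18]{CHS}. So $\cO=\mathrm{Sym}(\Q(-1))=\Q[\ell]$, with $\ell$ primitive. By coassociativity $T_A=\exp(\ell N_A)$, which fixes our sign for $N_A$. The sum is finite because the motive underlying $\sZ(A)$ is compact. Let $\zeta_{n+1}$ be the value of $\zeta$ on $\ell^n/n!$. Theorem \ref{thm:formula} becomes
\begin{equation}\label{eq:series}
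\sigma_{A,\sZ(B)}-\sZ(c_{A,B})=\sum_{n\ge0}\zeta_{n+1}\cdot\ad(N_A)^n\,\sZ(\theta_{A,B}).
\end{equation}
By Borel's computation of $K_*(\Z)\otimes\Q$, we have $\zeta_m=0$ unless $m$ is odd and $m\ge3$.

We compute the Hodge realization, which commutes with the six functors \cite{Tub}. Let $Y=\Gm-\{1\}$, embedded in $C^\circ$ as the line $x=1$. By \eqref{eq:res}, the restriction maps from $\RG(\A^2,P')$ to $\Omega$ and to $\RG(Y,\cU)$ are isomorphisms. The second one uses the counit $1^*\cU=\cO\to\Q$. Under these isomorphisms, $\varepsilon_0$ and $\varepsilon_1$ are the specializations at the tangential base points given by $y$ at $0$ and by $1-y$ at $1$.

The realization of $\cU$ is the local system of polynomials in $\log y$. So up to sign, $\zeta$ is the class of the extension
\[
0\to\Q\to H\to\cO(-1)\to0,
\]
where $H$ is the first cohomology of $(Y,\cU)$ relative to these two base points. The logarithmic form $\frac{\ell^n}{n!}\frac{dy}{y-1}$ lifts $\ell^n/n!$ to $F^{n+1}H$. Integration over $(0,1)$, with the real branch of $\log y$, is a retraction of $H$ onto $\Q$ defined over $\Q$. Hence for $n\geq1$ the class $\zeta_{n+1}$ realizes to
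\[
\pm\int_0^1\frac{(\log y)^n}{n!}\,\frac{dy}{y-1}=\pm\zeta(n+1).
\]
This is the classical description of the polylogarithm at $1$; see \cite{BD,Hain}. \qed

\section{Characteristic zero}

Let $E=\Q$, and assume that $G$ is not a torus. We write $\sZ=\sZ_\alc$. Until \S\ref{sec:end} we work over $\Spec\Z$, on the neutral components of $\Gr$ and $\Fl_\alc$.

\subsection{Weights and monodromy}

Normalize the intersection motives $\IC_\lambda$, for $\lambda$ in the coroot lattice, to have weight $0$. Let $\cS\subset\Sph$ be the category of their finite sums. By the motivic Satake equivalence \cite{CHS2} and \cite[Proposition 4.47]{CHS}, $(\cS,\star,c)$ is the tensor category of representations of the adjoint quotient $\hat G_{\mathrm{ad}}$ of the dual group. Let $\fg\in\cS$ be its Lie algebra.

On $\cS$, the central functor $\sZ$ is braided, since $\theta=0$ there. We use the following standard consequence \cite{Bez,AB}. The graded $\hat G_{\mathrm{ad}}$-algebra $\mathcal A=\bigoplus_k\Hom(\delta,\sZ(\Q[\hat G_{\mathrm{ad}}])(-k))$ is commutative, and
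\begin{equation}\label{eq:deeq}
\Hom(\sZ(W),\sZ(W')(-k))=(\Hom_\Q(W,W')\otimes\mathcal A_k)^{\hat G_{\mathrm{ad}}}
\end{equation}
for $W,W'\in\cS$, compatibly with composition and tensor products. Since $T$ is monoidal, $N$ is a tensor derivation. By Tannaka duality, $N_W$ is the action of an element $\mathbf n\in(\fg\otimes\mathcal A_1)^{\hat G_{\mathrm{ad}}}$.

We apply the Hodge realization to underlying non-equivariant motives. It is exact and faithful on compact mixed Tate motives. It carries $\sZ$ to the unipotent nearby cycles functor for mixed Hodge modules, which is t-exact. For $W\in\cS$, the weight filtration of $\sZ(W)$ is the monodromy filtration of $N_W$, centered at $0$ \cite{Sai}.

For complexes of Hodge modules $X$ and $Y$, let $\cE^i(X,Y)$ be the $i$-th Ext group of the underlying constructible complexes, with its mixed Hodge structure. There is a natural exact sequence
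\begin{equation}\label{eq:hodge}
0\to\Ext^1_{\mathrm{MHS}}(\Q,\cE^{-1}(X,Y))\to\Hom(X,Y)\to\Hom_{\mathrm{MHS}}(\Q,\cE^0(X,Y))\to0 .
\end{equation}

\begin{lemma}\label{lem:weights}
Let $W,W'\in\cS$.
\begin{enumerate}
\item The weights of $\cE^i(\sZ(W'),\sZ(W))$ are at most $i$.
\item If $W=\IC_\lambda$ with $\lambda\neq0$, then $N_W^2\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a translation $w$, let $\Delta_w$ be the standard motive, twisted to have weight $0$ on its open cell. By \cite[Theorem 1.5]{CHS} and the purity of constant terms, $\sZ(W)$ has a filtration with graded pieces $\Delta_y\star\Delta_x^{-1}$, where $x$ and $y$ are antidominant translations and $yx^{-1}$ runs through the weights of $W$.

In (1) we may take $W'=\delta$, since $\sZ(W')$ is dual to $\sZ(W'^*)$. It then suffices to treat $\cE^i(\delta,\Delta_y\star\Delta_x^{-1})=\cE^i(\Delta_x,\Delta_y)$. The composition factors $L$ of $\Delta_y$ have weights $a\le0$. By pointwise purity \cite{KL}, $\cE^i(\Delta_x,L)$ is pure of weight $a+i$. This proves (1).

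In (2), the lowest weight of $W$ gives a subquotient $\Delta_y$ of $\sZ(W)$, with $y$ of length $l(y)=\langle2\rho,\lambda\rangle\ge2$. The socle of $\Delta_y$ is $\delta(l(y)/2)$, which has weight $-l(y)$. So $N_W^{l(y)}\ne0$.
\end{proof}

\subsection{A counterexample at Iwahori level}

Fix a regular dominant $\lambda$ in the coroot lattice and put $V=\IC_\lambda$, so that $\fg$ acts faithfully on $V$. Fix also a faithful representation of $G$. The relative determinant of the associated lattices is a line bundle $\cL$ on $L^+G\backslash\Gr$. Let $\pi$ be its $\Gm$-torsor, and put $B=V\otimes\pi_*\one$. There is a cofiber sequence
\begin{equation}\label{eq:B}
V\to B\to V(-1)[-1].
\end{equation}

Let $W\in\cS$. Then $W\star B$ lies in degrees $0,1$, and $(B\star W)(-1)[-1]$ lies in degrees $1,2$. So $\theta_{W,B}$ is determined by its effect on cohomology in degree $1$. Explicitly, it is the composite
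\begin{equation}\label{eq:phi}
W\star B\to(W\star V)(-1)[-1]\xrightarrow{c_{W,V}\circ\varphi_W}(V\star W)(-1)[-1]\to(B\star W)(-1)[-1]
\end{equation}
for a unique $\varphi_W\in\End(W\star V)$. Put $\psi_n=\ad(N_V)^n\,\sZ(c_{V,V}\circ\varphi_V)$.

\begin{lemma}\label{lem:theta}
We have $\varphi_V\ne0$ and $\psi_2\ne0$.
\end{lemma}

\begin{proof}
Pull back the map \eqref{eq:gsph} for $(V,B)$ along the section $x\mapsto\lambda(t(t-x))$ of the Grassmannian, where $t$ is the coordinate on the curve. On the supports, both convolution morphisms are isomorphisms over this section. So up to a common shift and twist, $V^x\star B^0$ and $B^0\star V^x$ pull back to the relative cohomology of the $\Gm$-torsors of two line bundles $\cL_1$ and $\cL_2$ on $\A^1$. Here $\cL_1$ is the determinant of the modification from $\lambda(t-x)$ to $\lambda(t(t-x))$, and $\cL_2$ is that of the modification from $1$ to $\lambda(t)$.

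Multiplication by $\lambda(t-x)$ identifies the constant bundle $\cL_2$ with $\cL_1$ over $\A^1$. Over $\Gm$, this identification differs from the factorization isomorphism by the action of $\lambda(t-x)\in L^+G$ on $\cL_2$. This action is by $(-x)^{\pm k}$, where $k=\sum_\chi\langle\chi,\lambda\rangle^2>0$ and $\chi$ runs through the weights of the chosen representation. So the factorization isomorphism acts on $\Q\oplus\Q(-1)[-1]$ with off-diagonal entry the class of the unit $(-x)^{\pm k}$. Its residue at $x=0$ is $\pm k$. Hence $\theta_{V,B}\ne0$, and so $\varphi_V\neq0$.

The augmentation ideal of $\Lambda$ has square zero. So \eqref{eq:hex} shows that $\varphi_{W\otimes W'}=\varphi_W+\varphi_{W'}$ on $W\otimes W'\otimes V$. Moreover $\varphi_W$ is natural in $W$. By Tannaka duality, $\varphi_W$ is the action of an invariant element $r\in\fg\otimes\End_\Q(V)$, and $r\ne0$. The image of $r\colon\End_\Q(V)^*\to\fg$ is thus a nonzero ideal $\mathfrak q$. Under \eqref{eq:deeq}, $\psi_2$ is the action of $((\ad\mathbf n)^2\otimes1)(r)$ on $V\otimes V$, followed by the flip. Since $V$ is faithful, $\psi_2=0$ would give $(\ad\mathbf n)^2\mathfrak q=0$, that is, $N_{\mathfrak q}^2=0$. This contradicts Lemma \ref{lem:weights}(2).
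\end{proof}

\begin{proposition}\label{prop:iwahori}
The Hodge realization of $\sigma_{V,\sZ(B)}$ is not of the form $\sZ(u)$ for any morphism $u\colon V\star B\to B\star V$ of complexes of Hodge modules on $\Gr$.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be complexes with cohomology in degrees $0$ and $1$. The morphisms $X\to Y$ which vanish on cohomology are in natural bijection with $\Ext^1(H^1X,H^0Y)$. We apply this to $V\star B$ and $B\star V$, and to their images under $\sZ$. Put
\[
H_0=\cE^0(V\star V,V\star V),\qquad H=\cE^0(\sZ(V\star V),\sZ(V\star V)).
\]
The Hodge structure $H_0$ is pure of weight $0$, and $\sZ$ embeds it into $H$. By \eqref{eq:hodge}, $\Ext^1(\Q(-1),H)$ embeds into $\Ext^1(\sZ(V\star V)(-1),\sZ(V\star V))$. We view $\psi_n$ as a morphism $\Q(n)\to H$.

The operator $N_V$ commutes with the maps in \eqref{eq:B}, which act on the other factor. So by \eqref{eq:series} and \eqref{eq:phi}, the difference $\sigma_{V,\sZ(B)}-\sZ(c_{V,B})$ vanishes on cohomology and corresponds to
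\[
\omega=\sum_{n\ge2}\psi_{n*}\zeta_{n+1}\in\Ext^1(\Q(-1),H).
\]

Suppose that $\sigma_{V,\sZ(B)}=\sZ(u)$. Since $H_0\subset H$, the map $u-c_{V,B}$ vanishes on cohomology. By parity, $\cE^1(V\star V,V\star V)=0$. So $u-c_{V,B}$ corresponds to a class $\omega_0\in\Ext^1(\Q(-1),H_0)$, which maps to $\omega$.

Let $H'=H_0\oplus\bigoplus_{n\ge2}\mathrm{im}(\psi_n)\subset H$. The sum is direct because the summands have distinct weights. By Lemma \ref{lem:weights}(1), $H/H'$ has weights $\le0$. So $\Hom(\Q(-1),H/H')=0$, and
\[
\Ext^1(\Q(-1),H')\to\Ext^1(\Q(-1),H)
\]
is injective. Hence $\omega-\omega_0$ vanishes already in $\Ext^1(\Q(-1),H')$. By Lemma \ref{lem:theta}, $\mathrm{im}(\psi_2)\cong\Q(2)$, and the corresponding component of $\omega-\omega_0$ is $\pm\zeta(3)\in\CC/(2\pi i)^3\Q$. It is nonzero, because $\zeta(3)$ is a nonzero real number. This is a contradiction.
\end{proof}

\subsection{The Koszul complex of the monodromy}

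To pass from $\alc$ to an arbitrary facet $\ff$, we approximate $\delta$ by objects which come from level $\ff$. Consider the complex of mixed Tate motives
\[
\delta\to\sZ(\fg)(-1)\to\sZ({\textstyle\bigwedge^2}\fg)(-2)\to\cdots
\]
in degrees $0,1,\dots,\dim\fg$, with differential $\mathbf n\wedge-$. It defines an object $K\in\sH^\Tate_\alc$ with a map $K\to\delta$. Let $w_\ff$ be the longest element of the Weyl group of $\ff$.

\begin{lemma}\label{lem:koszul}
The object $K$ lies in the thick subcategory generated by the twists of the motives $\IC_x\star\IC_{w_\ff}\star\IC_z$, where $x$ and $z$ lie in the affine Weyl group $W_{\mathrm{aff}}$.
\end{lemma}

This is a case of Bezrukavnikov's correspondence between two-sided cells and nilpotent orbits \cite{Bez,Bez2}. We give a direct proof.

\begin{proof}
Write $w\le_{LR}y$ if a shift of the perverse sheaf $\IC_w$ is a summand of some $\IC_x\star\IC_y\star\IC_z$. We claim that $w\le_{LR}w_\ff$ for every composition factor $\IC_w$ of the cohomology of $K$.

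This claim suffices. Indeed, the groups $\Hom(M,M'(k)[2k])$ between Bott--Samelson motives are torus-equivariant Chow groups of schemes paved by affine spaces. So they agree with their Betti realizations, and the decomposition of a convolution of intersection complexes lifts to motives.

To prove the claim we work with perverse sheaves. For $W\in\cS$ the functor $\sZ(W)\star-$ is exact \cite{Gai}. Contraction gives a homotopy from $\mathbf n\star K\colon K\to\sZ(\fg)\star K$ to zero. So $\mathbf n\star\IC_w=0$, and hence $N_W\star\IC_w=0$ for all $W$. But $\sZ(W)\star\IC_w$ is the nearby cycles sheaf of the pure sheaf $W\boxtimes\IC_w$, and $N_W\star\IC_w$ is its monodromy. So $\sZ(W)\star\IC_w$ is semisimple. If $\IC_y$ is one of its summands, adjunction gives a surjection $\sZ(W^*)\star\IC_y\to\IC_w$. Thus $w\le_{LR}y$.

By \cite{Shi}, every $y$ whose alcove is sufficiently far from the walls of the Weyl chambers lies in the lowest two-sided cell, and so satisfies $y\le_{LR}w_\ff$. It remains to find such a summand. Take $W=\IC_\mu$ with $\mu$ very regular, and write $t(\nu)$ for the translation by $\nu$. In the Grothendieck ring $\Z[W_{\mathrm{aff}}]$, the class of $\sZ(W)$ is the character $\sum_\nu\dim(W_\nu)\,t(\nu)$. The class of $\IC_w$ is supported on elements of length at most $l(w)$.

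Let $y$ have maximal length in the support of their product. Then $\IC_y$ is a summand of $\sZ(W)\star\IC_w$. Leading terms for an order refining dominance do not cancel, so $l(y)\ge l(t(\mu))-l(w)$. Write $y=t(\nu)w'$, with $\nu$ a weight of $W$ and $l(w')\le l(w)$. Then $l(t(\nu))\ge l(t(\mu))-2l(w)$. So the distance from $\nu$ to the Weyl group orbit of $\mu$ is bounded independently of $\mu$. For $\mu$ regular enough, $y$ is therefore far from the walls.
\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}\label{sec:end}

By extension of coefficients it suffices to treat $E=\Q$. We pull back $V$, $B$ and $K$ to $S$. Put $X=\sZ(V\star B)$ and $Y=\sZ(B\star V)$. For a morphism $u\colon V\star B\to B\star V$ over $S$, put
\[
\alpha=\sigma_{V,\sZ(B)}-\sZ(u)\colon X\to Y.
\]

Let $k$ be the function field of $S$. The maps from $\Spec k$ to $S$ and to $\Spec\Z$ are pro-smooth, so they are compatible with $\sZ$ and $\sigma$. Finitely many morphisms of compact motives over $k$, and relations among them, descend to a finitely generated subfield, which embeds into $\CC$. So we can take their Hodge realizations. By Proposition \ref{prop:iwahori}, any such realization of $\alpha$ is nonzero. This proves the last assertion of the theorem.

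Now suppose that $\hZ_\ff$ is braided for some braiding. Then we can choose $u$ such that $\hZ_\ff(u)$ is the commutativity isomorphism given by the central structure of $\hZ_\ff(V)$. Let $\mathbb H$ be the Tate version of the matrix category in Remark \ref{rem:matrix}. By that remark, $\alpha$ lifts to a morphism in $\cZ(\mathbb H)$ whose restriction to $\cZ(\sH^\Tate_\ff)$ is zero.

Let $e\in\mathbb H$ be the unit motive at the base point of $L^+G_\alc\backslash\Fl_\ff$. Right convolution with $e$ is pushforward along $\Fl_\alc\to\Fl_\ff$, and its left adjoint commutes with left convolution, by base change. So $e$ has a dual $e^\vee$, with counit $e\star e^\vee\to\delta$. Up to shift and twist, $e\star e^\vee=\IC_{w_\ff}$. The $\IC_x$ are dualizable too, since they are built from the invertible standard motives \cite[Proposition 5.3]{CHS}. By Lemma \ref{lem:koszul}, there is a finite sum $Q=\bigoplus_x\IC_x\star e$ such that $K$ lies in the thick right ideal generated by $Q$.

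Consider the algebra $\mathfrak a=Q^\vee\star Q$ in $\sH_\ff^\Tate$, and the object
\[
\iota=Q\star_{\mathfrak a}Q^\vee\in\sH^\Tate_\alc,
\]
with its counit $\iota\to\delta$. For $z\in\cZ(\mathbb H)$ we have, functorially in $z$,
\[
z\star\iota\cong Q\star_{\mathfrak a}(z\star\mathfrak a)\star_{\mathfrak a}Q^\vee .
\]
The $\mathfrak a$-bimodule $z\star\mathfrak a$ is a functor of the restriction of $z$ to $\cZ(\sH_\ff^\Tate)$. Hence $\alpha\star\iota=0$. Moreover $\iota\star Q\to Q$ is an isomorphism. It follows that $\iota\star M\cong M$, and so $\alpha\star M=0$, for every $M$ in the thick right ideal generated by $Q$.

Let $J$ be the cofiber of $K\to\delta$. The fiber $M$ of $\delta\to J^{\star m}$ is an extension of the objects $K\star J^{\star i}$ with $i<m$, so $\alpha\star M=0$. Therefore, for every $m$, the map $\alpha$ factors as
\[
X\to X\star J^{\star m}\to Y.
\]

The object $J^{\star m}$ is an extension of objects $\sZ(W)(-a)[m-a]$, with $W\in\cS$ and $a\geq m$. By \eqref{eq:B} and Lemma \ref{lem:weights}(1), the weights of $\cE^i(X\star J^{\star m},Y)$ are at most $i+1-2m$. Choose $m\ge1$ so large that all weights of $\cE^{-1}(X,Y)$ exceed $-2m$. In the Hodge realization, \eqref{eq:hodge} gives
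\[
\Hom(X\star J^{\star m},Y)=\Ext^1_{\mathrm{MHS}}(\Q,\cE^{-1}(X\star J^{\star m},Y)).
\]
The map $\cE^{-1}(X\star J^{\star m},Y)\to\cE^{-1}(X,Y)$ is zero, by the choice of $m$. So the realization of $\alpha$ is zero, a contradiction. \qed

\end{document}
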